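\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[allcolors=blue,colorlinks]{hyperref}

\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ra}{\rightarrow}
\newcommand{\wR}{\widehat{R}}
\newcommand{\wF}{\widehat{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\matring}{M}
\DeclareMathOperator{\modu}{mod}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{numb}[proposition]{\!\!}
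\numberwithin{equation}{section}

\begin{document}
\title[The local-global principle of skewness]{A short proof of the\\
  local-global principle of skewness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $x$ be a separable point of a noncommutative regular projective
  curve $\Hh$ over a field $k$. Kussin's local-global principle says
  that the degree of the function skew field of $\Hh$ is the product
  $e(x)e^{\ast}(x)e_{\tau}(x)$ of three local invariants. We prove this
  directly from the axioms, by constructing an absolutely irreducible
  representation of the function field which has this dimension over a
  commutative field of Laurent series. The tools are Serre duality and
  the lifting of one idempotent. We need no coordinate rings, polynomial
  identities or structure theory of tubes and orders. That the function
  field is finite over its centre is part of the conclusion.
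\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $k$ be a field, and write $(-)^{\vee}$ for the $k$-dual. We work
with the (non-weighted) \emph{noncommutative regular projective curves}
of Kussin~\cite{kussin:2016}, whose axioms go back to
Lenzing-Reiten~\cite{lenzing:reiten:2006}. These are the categories
$\Hh$ with the following properties.
\begin{itemize}
\item[(C1)] $\Hh$ is a small connected abelian $k$-category, with
  noetherian objects and with Hom- and Ext-spaces of finite dimension.
\item[(C2)] Serre duality holds: for some autoequivalence $\tau$ there
  are natural isomorphisms $\Ext^1(X,Y)\simeq\Hom(Y,\tau X)^{\vee}$.
\item[(C3)] Not every object has finite length, and there are infinitely
  many isomorphism classes of simple objects.
\item[(C4)] Every simple object $S$ satisfies $\tau S\simeq S$.
\end{itemize}
The isomorphism classes of simple objects are the \emph{points}. To a
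point $x$ belong a simple object $S_x$, the skew field $D_x=\End(S_x)$,
and the \emph{tube} $\Uu_x$ of all finite length objects whose only
composition factor is $S_x$. The point is \emph{separable} if the centre
$Z(D_x)$ is separable over $k$. Over a perfect field this always holds.

The quotient of $\Hh$ by the subcategory $\Hh_0$ of finite length
objects is semisimple and has a unique simple object,
see~\cite{lenzing:reiten:2006}. Its endomorphism ring $k(\Hh)$ is the
\emph{function field}, and $s(\Hh)=[k(\Hh):Z(k(\Hh))]^{1/2}$ is the
\emph{skewness}. We fix a line bundle $L$ (see~\ref{numb:line-bundles})
and put
$$e(x)=[\Ext^1(S_x,L):D_x],\qquad e^{\ast}(x)=[D_x:Z(D_x)]^{1/2}.$$
After the choice of an isomorphism $\tau S_x\simeq S_x$, the functor
$\tau$ acts on $D_x$. The order of this action modulo inner
automorphisms is the \emph{$\tau$-multiplicity} $e_{\tau}(x)$. By the
Skolem-Noether theorem it is also the order of $\tau$ on $Z(D_x)$.\medskip

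The aim of this article is a simple proof of the following theorem of
Kussin~\cite[Thms.~1.5 and~6.5]{kussin:2016}, which settled a question
from~\cite{kussin:2009}.
\begin{theorem}[Local-global principle of skewness]\label{thm:main}
  Let $\Hh$ be a noncommutative regular projective curve over an
  arbitrary field $k$, and let $x$ be a separable point. Then $k(\Hh)$
  has finite dimension over its centre, and
  $$s(\Hh)=e(x)\cdot e^{\ast}(x)\cdot e_{\tau}(x).$$
\end{theorem}
The original proof occupies Sections~3 to~6 of~\cite{kussin:2016}. There
$\Hh$ is presented as a projective scheme in the sense of
Artin-Zhang~\cite{artin:zhang:1994}, and the finiteness of $s(\Hh)$ is
deduced from Artin-Stafford~\cite{artin:stafford:1995}. A graded Ore
localization of the coordinate ring gives, after completion, a matrix
ring over the endomorphism ring of a Pr\"ufer sheaf. The latter is shown
to be a skew power series ring, by Gabriel's theory of
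species~\cite{gabriel:1973} and the Wedderburn-Malcev theorem. Finally,
PI-degrees are compared by theorems of Posner and
Braun~\cite{braun:1990}. One can instead describe $\Hh$ by a sheaf of
maximal orders, following Reiten-Van den
Bergh~\cite{reiten:vandenbergh:2002}, and use the ramification theory of
skew fields~\cite{witt:1936,reiner:2003};
compare~\cite[Sec.~7]{kussin:2016}. That description again rests on the
coordinate ring and on~\cite{artin:stafford:1995}.\medskip

Our proof uses none of these results. It has two steps. In
Section~\ref{sec:localization} we observe that all line bundles become
isomorphic when the points other than $x$ are discarded. This gives a
subring $R$ of $k(\Hh)$ and an element $\pi$ with
$R/\pi R\simeq\matring_{e(x)}(D_x)$, such that conjugation by $\pi$ acts
on $Z(D_x)$ as $\tau$ does.

In Section~\ref{sec:skewness} we extend the scalars to an algebraic
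closure $\Omega$ of $k$, complete, and consider a single indecomposable
projective module $P$. The layers of the chain
$P\supset\pi P\supset\pi^2P\supset\cdots$ are simple of dimension
$e(x)e^{\ast}(x)$, and they repeat with period $e_{\tau}(x)$. The shift
$t$ by one period makes $P$ a free $\Omega[[t]]$-module of rank
$n=e(x)e^{\ast}(x)e_{\tau}(x)$. The action on this module yields
\begin{equation}\label{eq:splitting}
  k(\Hh)\otimes_{Z(k(\Hh))}\Omega((t))\simeq\matring_n\bigl(\Omega((t))\bigr),
\end{equation}
and the theorem follows by counting dimensions.\medskip

In~\cite{kussin:2016} the number $e_{\tau}(x)$ is also described as the
order of the functor $\tau$ on $\Uu_x$. Section~\ref{sec:order}, which
is not needed for Theorem~\ref{thm:main}, derives this from the same
representation. So the theorem is obtained for either reading of
$e_{\tau}(x)$. Kussin's explicit description of the complete local rings
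is bypassed, and we do not reprove it.\medskip

Several ingredients have predecessors. The ring $R$, its residue algebra
and the projectivity of $L$ after localization occur
in~\cite[Sec.~3]{kussin:2016}, where they are obtained from the
coordinate ring. The idea of reading off the twist from Serre duality on
$\Ext^1(S_x,S_x)$ is from~\cite[Sec.~4]{kussin:2016}.
Lemma~\ref{lem:vanishing} is a variant
of~\cite[Lem.~IV.1.3]{reiten:vandenbergh:2002}. Periodic chains of
lattices are familiar from hereditary
orders~\cite{brumer:1963,harada:1963}, \cite[Ch.~9]{reiner:2003}, and
the behaviour of such orders under tensor products is studied
in~\cite{janusz:1979,hijikata:nishida:1998}. What we add is that $R$,
$\pi$ and the chain can be constructed before anything is known about
the centre of $k(\Hh)$, and that the chain itself supplies a splitting
field.

\section{Basic concepts}
We fix a point $x$ and write $S=S_x$, $D=D_x$, $Z=Z(D)$, $e=e(x)$ and
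$F=k(\Hh)$. Separability is not assumed before
Section~\ref{sec:skewness}.

\begin{numb}[Line bundles]\label{numb:line-bundles}
  The \emph{rank} $\rk X$ is the length of $X$ in $\Hh/\Hh_0$. A
  \emph{line bundle} is an indecomposable object of rank one. By Serre
  duality the largest finite length subobject of any object splits off,
  so a line bundle has no simple subobject. Hence its non-zero
  subobjects are line bundles and have finite colength, and non-zero
  morphisms between line bundles are monomorphisms.
\end{numb}

\begin{numb}[Localization]\label{numb:localization}
  Let $\Tt$ be the Serre subcategory of finite length objects without
  composition factor $S$. There are no non-zero morphisms between $\Tt$
  and $\Uu_x$ in either direction, and by Serre duality no non-split
  extensions. Thus $\Hh_0=\Uu_x\times\Tt$. We call $X'\subseteq X$
  \emph{large} if $X/X'\in\Tt$.

  Let $\Hh_x=\Hh/\Tt$ be the quotient category, with morphism spaces
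  $\Hom_x$. It is abelian, and the quotient functor is
  exact~\cite[III.1]{gabriel:1962}. If $Y$ is a line bundle or lies in
  $\Uu_x$, then by definition
  $$\Hom_x(X,Y)=\varinjlim_{X'\subseteq X\ \text{large}}\Hom(X',Y).$$
  It follows that $R:=\Hom_x(L,L)$ is a subalgebra of $F$, and that
  $\Hom_x(X,U)=\Hom(X,U)$ for all $U\in\Uu_x$. In particular $\Uu_x$ is
  a full exact subcategory of $\Hh_x$. Every object of $\Hh_0$ is
  isomorphic in $\Hh_x$ to an object of $\Uu_x$.
\end{numb}

\begin{numb}[Tools from ring theory]\label{numb:tools}
  Besides Wedderburn's structure theorem and the lemmas of Schur and
  Nakayama we use three textbook facts, see~\cite[\S\S21, 11 and
  15]{lam:1991}.
  \begin{enumerate}
  \item[(a)] If a ring is $I$-adically complete, then the ideal $I$ lies
    in the Jacobson radical, and idempotents lift modulo $I$.
  \item[(b)] (Density.) Let $W$ be a finite dimensional space over a
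    field $C$, and let $E\subseteq\End_C(W)$ be a subalgebra. If $W$ is
    a simple $E$-module and $\End_E(W)=C$, then $E=\End_C(W)$.
  \item[(c)] If $F$ is any skew field, $K$ its centre and $C/K$ a field
    extension, then $F\otimes_KC$ is a simple ring.
  \end{enumerate}
\end{numb}

\section{Line bundles and localization}\label{sec:localization}

\begin{lemma}\label{lem:multiplicity}
  We have $e\geq 1$, and $\dim_D\Hom(A,S)=e$ for every line bundle $A$.
\end{lemma}
\begin{proof}
  By Serre duality the functor $\Ext^1(-,S)\simeq\Hom(S,-)^{\vee}$ is
  right exact. So $\delta(X)=\dim_k\Hom(X,S)-\dim_k\Hom(S,X)$ is
  additive on short exact sequences. It vanishes on simple objects,
  hence $\delta(X)=\delta(L)\cdot\rk X$. This gives
  $\dim_k\Hom(A,S)=\dim_k\Hom(L,S)=\dim_k\Ext^1(S,L)$.

  Suppose that $e=0$, so $\delta=0$. Let $\Hh'$ consist of all $X$ with
  $\Hom(S,X)=0$. Then $\Hom$, and hence $\Ext^1$, vanishes between
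  $\Uu_x$ and $\Hh'$ in both directions. The quotient of any object by
  its largest subobject from $\Uu_x$ lies in $\Hh'$. Thus
  $\Hh=\Uu_x\times\Hh'$, which contradicts connectedness.
\end{proof}

\begin{lemma}\label{lem:vanishing}
  Let $A$ be a line bundle and $N\in\Hh$. Then $\Ext^1(A_0,N)=0$ for
  some large subobject $A_0\subseteq A$.
\end{lemma}
\begin{proof}
  Choose a large $A_0$ for which
  $\Hom(\tau^{-1}N,A_0)\simeq\Ext^1(A_0,N)^{\vee}$ has minimal
  dimension. Then the image of any $h\colon\tau^{-1}N\ra A_0$ lies in
  every large subobject of $A_0$. These subobjects have unbounded
  colength: by Lemma~\ref{lem:multiplicity}, applied to a point
  $y\neq x$, we can repeatedly take the kernel of an epimorphism onto
  $S_y$. A non-zero subobject of $A_0$ has finite colength, so $h=0$.
\end{proof}

For each line bundle $A$ we choose a $D$-basis of $\Hom(A,S)$. It defines
a morphism $p_A\colon A\ra S^e$, which is an epimorphism by linear
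independence. Put $B=\End(S^e)=\matring_e(D)$. Every morphism $A\ra S$
factors uniquely through $p_A$. So for each $f\in\Hom_x(A,A')$ there is
a unique $\bar f\in B$ with $p_{A'}f=\bar fp_A$, and this assignment
respects sums and composition.

\begin{lemma}\label{lem:lifting}
  For line bundles $A$ and $A'$ the map $\Hom_x(A,A')\ra B$,
  $f\mapsto\bar f$, is surjective. If $\bar f$ is invertible, then $f$
  is an isomorphism. In particular, all line bundles are isomorphic in
  $\Hh_x$.
\end{lemma}
\begin{proof}
  Let $b\in B$. Apply Lemma~\ref{lem:vanishing} to $N=\ker p_{A'}$. The
  restriction of $bp_A$ to $A_0$ then lifts to a morphism $A_0\ra A'$,
  which represents an $f$ with $\bar f=b$.

  Let $\bar f$ be invertible. Then $f\neq 0$, so $f$ is a monomorphism
  in $\Hh_x$ with a cokernel $U\in\Uu_x$. Since $\Hom_x(f,S)$ is
  bijective, we get $\Hom(U,S)=0$, and so $U=0$.
\end{proof}

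\begin{proposition}\label{prop:local-ring}
  There is a non-zero $\pi\in R$ with the following properties.
  \begin{enumerate}
  \item[(1)] $\pi R$ is a two-sided ideal, and $R/\pi R\simeq B$.
  \item[(2)] $F=\bigcup_{m\geq 0}R\pi^{-m}$.
  \item[(3)] The map $\sigma(a)=\pi^{-1}a\pi$ induces an automorphism of
    $B$ which agrees with $\tau$ on the centre $Z$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (1) The line bundles $L$ and $\ker p_L$ are isomorphic in $\Hh_x$. So
  in $\Hh_x$ there is an exact sequence
  $$0\ra L\xrightarrow{\ \pi\ }L\xrightarrow{\ p_L\ }S^e\ra 0.$$
  The ring homomorphism $R\ra B$, $a\mapsto\bar a$, is surjective, with
  kernel $\{a\mid p_La=0\}=\pi R$.

  (2) Every $g\colon L\ra S$ satisfies $g\pi=0$. Induction on $m$ gives
  \begin{equation}\label{eq:nilpotent}
    \Hom_x(L,U)\,\pi^m=0\quad\text{for all $U\in\Uu_x$ of length $\leq m$.}
  \end{equation}
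  An element $f\in F$ is represented by a morphism $A\ra L$ with
  $0\neq A\subseteq L$. Applying~\eqref{eq:nilpotent} to $L\ra L/A$, we
  see that some $\pi^m$ factors through $A$ in $\Hh_x$. Then
  $f\pi^m\in R$.

  (3) By (1) we have $\sigma(R)\subseteq R$, and $\sigma(\pi)=\pi$. So
  $\sigma$ induces a $k$-algebra endomorphism of $B$. It is bijective
  because $B$ is simple and finite dimensional. Let
  $\eta\in\Ext^1(S^e,S^e)$ be the class of
  $$0\ra L/\pi L\xrightarrow{\ \pi\ }L/\pi^2L\ra L/\pi L\ra 0,$$
  formed in $\Hh_x$ and regarded as a sequence in $\Uu_x$. We have
  $\eta\neq 0$, since $S^{2e}$ is not a quotient of $L$. As
  $a\pi=\pi\sigma(a)$, each $a\in R$ induces an endomorphism of this
  sequence, given by $\sigma(\bar a)$ on the left and by $\bar a$ on the
  right. Hence $\sigma(b)\cdot\eta=\eta\cdot b$ for all $b\in B$.

  Now let $z\in Z$. Serre duality identifies $\Ext^1(S,S)$ with
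  $\Hom(S,\tau S)^{\vee}=D^{\vee}$. By naturality, pull-back along $z$
  is dual to $g\mapsto\tau(z)g$, and push-out along $\tau(z)$ is dual to
  $g\mapsto g\tau(z)$. These maps coincide since $\tau(z)$ is central.
  Applying this to each matrix entry of $\eta$ gives
  $\eta\cdot z=\tau(z)\cdot\eta$. Thus $(\sigma(z)-\tau(z))\cdot\eta=0$.
  As $Z$ is a field, $\sigma(z)=\tau(z)$.
\end{proof}

\section{Local-global principle of skewness}\label{sec:skewness}
The rest of the proof concerns rings only. Let $\Omega$ be an algebraic
closure of $k$, and let $C=\Omega((t))$.

\begin{proposition}\label{prop:splitting}
  Let $F$ be a skew field with centre $K\supseteq k$. Let $R\subseteq F$
  be a $k$-subalgebra and $0\neq\pi\in R$, such that $\pi R$ is a
  two-sided ideal and $F=\bigcup_{m\geq 0}R\pi^{-m}$. Assume that
  $B=R/\pi R$ is simple, of dimension $d^2$ over its centre $Z$, and
  that $Z/k$ is finite and separable. Let $r$ be the order of the
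  automorphism of $Z$ induced by $\sigma(a)=\pi^{-1}a\pi$. Then there is
  an embedding $K\ra C$ such that
  $$F\otimes_KC\simeq\matring_{rd}(C).$$
  In particular $[F:K]=(rd)^2$.
\end{proposition}
\begin{proof}
  (1) \emph{A projective module.} Put $R'=R\otimes_k\Omega$. The ideals
  $\pi^iR'$ are two-sided, and we form $\Lambda=\varprojlim R'/\pi^iR'$.
  Since $\pi$ is not a zero divisor in $R'$, each element of $\Lambda$
  is uniquely a series $\sum_{i\geq 0}\pi^ic_i$, with the $c_i$ in a
  fixed vector space complement of $\pi R'$ in $R'$. So left
  multiplication by $\pi$ is injective on $\Lambda$, and
  $\Lambda/\pi^i\Lambda=R'/\pi^iR'$. Because $Z/k$ is separable,
  \begin{equation}\label{eq:separable}
    \Lambda/\pi\Lambda=B\otimes_k\Omega
    =\prod_{\chi}B\otimes_{Z,\chi}\Omega\simeq\prod_{\chi}\matring_d(\Omega),
  \end{equation}
  where $\chi$ runs through the $k$-embeddings $Z\ra\Omega$. For each
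  $\chi$ this algebra has exactly one module $V_{\chi}$ of dimension $d$
  on which $Z$ acts through $\chi$, and $V_{\chi}$ is simple. Fix
  $\chi$, lift a rank one idempotent of the corresponding factor to an
  idempotent $\eps\in\Lambda$, and put $P=\Lambda\eps$. Then
  $P/\pi P\simeq V_{\chi}$.

  Multiplication by $\pi^i$ is a bijection from $P/\pi P$ onto
  $\pi^iP/\pi^{i+1}P$, and $a\pi^i=\pi^i\sigma^i(a)$ for $a\in R$.
  Therefore
  \begin{equation}\label{eq:layers}
    \pi^iP/\pi^{i+1}P\simeq V_{\chi\sigma^i}\qquad(i\geq 0).
  \end{equation}
  As $\chi$ is injective, $\chi\sigma^i=\chi$ holds if and only if $r$
  divides $i$.\medskip

  (2) \emph{The representation.} Since $P$ is projective, an isomorphism
  $P/\pi P\ra\pi^rP/\pi^{r+1}P$ lifts to a $\Lambda$-linear map
  $t\colon P\ra\pi^rP$. It commutes with $\pi$, so it maps the $i$-th
  layer~\eqref{eq:layers} bijectively onto the $(i+r)$-th. By
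  completeness, $t$ is injective with image $\pi^rP$. Hence
  $t^jP=\pi^{rj}P$ for all $j\geq 0$. Thus $P$ is $t$-adically complete
  and $t$-torsionfree, with $\dim_{\Omega}P/tP=rd$. It is therefore a
  free $\Omega[[t]]$-module of rank $rd$, on which $\Lambda$ acts
  linearly.

  Let $W=P\otimes_{\Omega[[t]]}C$, and let
  $\rho\colon\Lambda\ra\End_C(W)$ be the action. The map $\rho(\pi)$ is
  injective, hence invertible. So
  $a\pi^{-m}\mapsto\rho(a)\rho(\pi)^{-m}$ is a well-defined additive map
  on $F$, and the relation $b\pi^m=\pi^m\sigma^m(b)$ in $R$ shows that
  it is multiplicative. We obtain an embedding
  $\rho\colon F\ra\End_C(W)$.\medskip

  (3) \emph{Absolute irreducibility.} Let $E\subseteq\End_C(W)$ be the
  $C$-span of $\rho(F)$. Like every $C$-subspace, it is closed in the
  $t$-adic topology. Since $\pi^{rj}\Lambda$ maps $P$ into $t^jP$, each
  element of $\rho(\Lambda)$ is a limit of elements of $\rho(R')$. Hence
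  $\rho(\Lambda)\subseteq E$.

  A non-zero vector of $W$ has the form $t^{-j}\pi^iw$ with
  $w\in P\setminus\pi P$. Here $t$ and $\pi$ act as units of $E$. Also
  $\Lambda w=P$ by Nakayama's lemma, because $P/\pi P$ is simple. Thus
  $W$ is a simple $E$-module. Next, \eqref{eq:layers} gives
  $$\dim_C\eps W=\dim_{\Omega}\eps(P/tP)
  =\sum_{i=0}^{r-1}\dim_{\Omega}\eps V_{\chi\sigma^i}=1.$$
  An $E$-endomorphism of $W$ preserves the line $\eps W$. So it has an
  eigenvalue in $C$, and by Schur's lemma it is a scalar.
  Now~\ref{numb:tools}(b) yields $E=\End_C(W)$.

  It follows that $\rho(K)$ lies in the centre $C$ of $\End_C(W)$, and
  that $\rho$ induces a surjection $F\otimes_KC\ra\End_C(W)$. This is
  injective by~\ref{numb:tools}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{prop:local-ring} we can apply
  Proposition~\ref{prop:splitting} to $F=k(\Hh)$, with
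  $B=\matring_{e(x)}(D_x)$. Here $d=e(x)e^{\ast}(x)$ and
  $r=e_{\tau}(x)$. This gives~\eqref{eq:splitting} and $s(\Hh)=rd$.
\end{proof}

\begin{example}
  Let $k=\RR$, and let $F$ be the skew field of fractions of the twisted
  polynomial ring over $\CC$ in a variable $\pi$ with $z\pi=\pi\bar z$.
  Let $R$ be its $\pi$-adic valuation ring. Then $B=\CC$, $d=1$ and
  $r=2$. We can take for $t$ the multiplication by $\pi^2$. In the basis
  $\eps,\,\pi\eps$ of $P$ the representation is
  $$z\mapsto\begin{pmatrix}z&0\\0&\bar z\end{pmatrix},\qquad
  \pi\mapsto\begin{pmatrix}0&t\\1&0\end{pmatrix}.$$
\end{example}

\begin{remark}
  Separability was used only in~\eqref{eq:separable}. It cannot be
  omitted from the theorem, see~\cite[Ex.~10.13]{kussin:2016}.
\end{remark}

\section{The order of $\tau$ on a tube}\label{sec:order}
The following supplement is part of~\cite[Prop.~6.3]{kussin:2016}. As is
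usual for orders (see~\cite{vandenbergh:vangeel:1984}
and~\cite[Sec.~2]{burban:2024}), we compute $\tau$ from a trace form.
Two different coefficients of the trace on $W$ give two descriptions of
$\tau$, and it suffices to compare them.

\begin{proposition}
  If $x$ is separable, then the restriction of $\tau$ to $\Uu_x$ has
  order $e_{\tau}(x)$, up to isomorphism of functors.
\end{proposition}
\begin{proof}
  We keep the notation of the two preceding sections, so
  $r=e_{\tau}(x)$. If $\tau^m\simeq 1$ on $\Uu_x$, then $\tau^m$ is
  inner on $D$, and $r$ divides $m$. We have to show $\tau^r\simeq 1$.

  Let $\wR=\varprojlim R/\pi^mR\subseteq\Lambda$. The map $\sigma$ is
  bijective on each $\pi^mR/\pi^{m+1}R$, so it extends to an
  automorphism of $\wR$. Thus $\pi$ is not a zero divisor in $\wR$, and
  the radical is $J=\pi\wR=\wR\pi$. The ring $\wF=\wR[\pi^{-1}]$ acts on
  $W$. Let $Q=\wF/\wR$, and let $\Mm$ be the category of right
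  $\wR$-modules of finite length. Every object of $\Mm$ is an iterated
  extension of direct summands of $B$.\medskip

  (1) \emph{The functor $G=\Hom_x(L,-)$ is an equivalence
    $\Uu_x\ra\Mm$.} It is exact, because
  $\Ext^1(L,U)\simeq\Hom(\tau^{-1}U,L)^{\vee}=0$ for $U\in\Uu_x$. It is
  faithful, because $G(S)\neq 0$. The natural injection
  $R/\pi^mR\ra G(L/\pi^mL)$ is bijective, as both sides have dimension
  $m\dim_kB$. Hence $L/\pi^mL$ lies in the abelian subcategory of all
  $U\in\Uu_x$ with $G(U)\pi^m=0$, and it represents $G$ there. It is
  thus a projective generator with endomorphism ring $R/\pi^mR$, and $G$
  identifies this subcategory with $\modu(R/\pi^mR)$.
  By~\eqref{eq:nilpotent} these subcategories exhaust $\Uu_x$. From now
  on we regard $\tau$ as a functor on $\Mm$.\medskip

  (2) \emph{We have $\tau M\simeq\Hom(M,Q)^{\vee}$, naturally in
    $M\in\Mm$.} The resolution $0\ra\wR\xrightarrow{\pi}\wR\ra B\ra 0$
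  shows that each $M\in\Mm$ has a resolution of length one by finitely
  generated projectives, and that $\Hom(M,\wF)=0=\Ext^1(M,\wF)$. So
  $\Hom(-,Q)\simeq\Ext^1(-,\wR)$ is exact on $\Mm$. Its values are
  finite dimensional, since $\Hom(B,Q)=J^{-1}/\wR$. For $N\in\Mm$ we get
  $$\Ext^1(M,N)^{\vee}\simeq\bigl(N\otimes_{\wR}\Ext^1(M,\wR)\bigr)^{\vee}
  \simeq\Hom\bigl(N,\Hom(M,Q)^{\vee}\bigr).$$
  The claim follows from Serre duality and Yoneda's lemma.\medskip

  (3) \emph{For $j\in\{0,1\}$ and $l=rj+1$ we have
    $\tau\simeq-\otimes_{\wR}J^l$.} For an operator $f$ on $W$ let
  $\vartheta(f)\in\Omega$ be the coefficient of $t^j$ in $\tr(f)$. If
  $f\in\pi^l\Lambda$, then $t^{-j}f$ maps each $\pi^iP$ into
  $\pi^{i+1}P$. So it is nilpotent on $P/tP$, and $\vartheta(f)=0$. On
  the other hand, the element $t^j(\eps)\in\pi^{l-1}\Lambda\eps$
  annihilates $(1-\eps)W$ and acts on the line $\eps W=C\eps$ as $t^j$.
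  So $\vartheta$ takes the value $1$ on it. Since $J^{l-1}$ spans
  $\pi^{l-1}\Lambda/\pi^l\Lambda$ over $\Omega$, we have
  $\vartheta(J^{l-1})\neq 0$. Composing $\vartheta$ with a suitable
  $k$-linear map $\Omega\ra k$, we obtain a linear form
  $\theta\colon\wF\ra k$ with
  $$\theta(ab)=\theta(ba),\qquad\theta(J^l)=0,\qquad\theta(J^{l-1})\neq 0.$$
  By the first two properties,
  $$M\otimes_{\wR}J^l\ra\Hom(M,Q)^{\vee},\qquad
  v\otimes a\mapsto\bigl(h\mapsto\theta(h(v)a)\bigr)$$
  is a well-defined natural map of right $\wR$-modules. For $M=B$ it is
  a map of $B$-bimodules $J^l/J^{l+1}\ra(J^{-1}/\wR)^{\vee}$, non-zero
  by the third property. The source is a simple bimodule and the
  dimensions agree, so this map is bijective. Both functors are exact,
  and so the map is bijective for all $M\in\Mm$.\medskip

  By (3) we have
  $\tau\simeq-\otimes_{\wR}J^{r+1}\simeq(-\otimes_{\wR}J)^{r+1}\simeq\tau^{r+1}$.
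  Since $\tau$ is an equivalence, $\tau^r\simeq 1$.
\end{proof}

\end{document}
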